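# The size exponent of the kinetic growth walk is not universal in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain that grows by stepping to a uniformly chosen free neighbour is a simple generator of linear polymers. Avellaneda and González reported that on the cubic lattice it reproduces the universal exponents of the self-avoiding walk, with ν ≈ 0.59. We determine its size exponent rigorously on two families of unoriented periodic three-dimensional lattices. On the cubic lattice with a suitable periodic set of vacancies, of arbitrarily small density, the surviving chains are almost fully stretched and ν = 1. On a decorated lattice with full cubic symmetry they are compact and ν = 1/3, and their survival probability is exp(−λN − Θ(N^{2/3})). The same growth rule therefore attains both extreme exponents that geometry allows.

**Keywords:** kinetic growth walk; self-avoiding walk; critical exponents; universality; radius of gyration; polymer collapse.

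## 1. INTRODUCTION

The size of a polymer of $N$ monomers in a good solvent grows as $N^\nu$, with an exponent believed to depend only on the dimension [1]. For the uniform self-avoiding walk (SAW) in three dimensions, simulations give $\nu=0.5875970(4)$ [2].

An easy way to produce self-avoiding chains is to grow them one monomer at a time [3]. Majid et al. [4] named this process the kinetic growth walk (KGW) and proposed a separate universality class for it. Peliti, Pietronero, and Kremer and Lyklema [5] then argued that trapping restores the SAW exponents for very long chains. Hooper and Klotz [6] review this debate, which their simulations could not decide. Avellaneda and González [7] grew chains of about 1800 monomers on the cubic lattice, and concluded from fitted exponents that the generator gives the universal SAW values.

Other behaviour is known on oriented planar lattices. On the Manhattan lattice the KGW is a polymer at its θ point [8], and simulations indicate that a growth model for trails is collapsed [9]. Rigorous work on sizes has concerned other models. The uniform SAW is sub-ballistic [10], and a recent preprint obtains the exponent 3/4 on the honeycomb lattice [11]. Weak attraction is treated in [12], and collapse is known for prudent and partially directed polymers [13]. To our knowledge, no size exponent has been established for the KGW on an unoriented three-dimensional lattice.

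In this work we keep the rule of [7], add no energy to it, and prove that its exponent depends on the lattice. The exponent on the perfect cubic lattice is not determined here.

Section 2 defines the process and the lattices. Section 3 states and proves the results, and Section 4 draws the conclusions.

## 2. METHODOLOGY

### 2.1 Growth algorithm and characteristic distances

The walk starts at a vertex $X_1$. It chooses $X_{i+1}$ uniformly among the unvisited neighbours of $X_i$, and stops when there are none. This is the algorithm of [7] with an unlimited number of attempts. Let $T$ be the final number of monomers, and let $\mathbb P_N$ be the law of $(X_1,\dots,X_N)$ conditioned on $T\ge N$.

We write $R_{ee}=|X_N-X_1|$, $R_g$ for the radius of gyration and $D$ for the diameter. On a periodic lattice in $\mathbb R^3$, self-avoidance forces
$$cN^{1/3}\le R_g\le D\le CN\qquad(N\ge2),$$
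so any size exponent lies in $[1/3,1]$.

### 2.2 The lattices

**Diluted lattice $\mathcal D(d,m)$.** Let $d\ge20$ be even and $P=dm^2$, with $m\ge2$. The following construction is repeated with periods $(P,d,d)$. From the tube $|x_2|,|x_3|\le2$ of $\mathbb Z^3$, remove all sites except:

- the axis $x_2=x_3=0$;
- the sites $(4i,1,0)$, $(4i+1,1,0)$ and $(4i,-1,0)$, for $i=1,\dots,m$;
- a *door*, formed by $(0,0,1)$ and $(0,0,2)$.

Axis sites with $x_1\in P\mathbb Z$ are *junctions*. The part of the tube between consecutive junctions is a *segment*.

Divide the sites outside the tubes into *pieces*, using the translates of $[0,d)\times[-d/2,d/2)^2$ by $d\mathbb Z^3$. In each piece, turn the translate of $(5,6,6)$ into a dead end by removing five of its neighbours.

Each piece is connected, and so is the whole lattice. The vacancy density is at most $26/d^2$. The walk starts at the origin.

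**Decorated lattice $\mathcal G(K,m)$.** Put $q=6K$ and $L=2m^3$. Replace each site of $\mathbb Z^3$ by a *cell* consisting of:

- $q$ *corridors*, each a path of $m$ vertices, whose first vertex is called a *port*;
- edges joining the last vertices of all the corridors pairwise;
- a *hub*, adjacent to every corridor vertex and to $2^m$ further vertices of degree one.

Replace each bond of $\mathbb Z^3$ by $K$ *channels*. A channel is a path of $L$ vertices joining a port of one cell to a port of the other, and each port has one channel.

Cells are placed at their sites and channels along their bonds. All symmetries of $\mathbb Z^3$ act on this graph by automorphisms. The walk starts at the hub of the cell at the origin.

### 2.3 Effective energy on the decorated lattice

**Factorization.** A channel and its two ports are *used* if the walk crosses the channel completely. The first and last cells entered are the *end cells*. Monomers in a final, partly crossed channel are assigned to the last cell. In any other cell that it enters, the walk makes $j\ge1$ passages between used ports and deposits $\tau\le qm+1$ monomers.

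Steps in a channel are forced. When the walker reaches a port from inside its cell, the adjacent channel vertex is free, because an earlier visit to it would have been preceded or followed by a visit to the port. Hence the probability of a path is a product of factors, each depending only on the route within one cell.

Fix the ordered list of entry and exit ports of a cell, and sum its factor over routes with $\tau$ monomers. Every permutation of the corridors is an automorphism of the cell. The sum $W_j(\tau)$ is therefore *independent of the ports and of the order and direction of the passages*. This allows chains to be cut and reconnected.

For large $m$ and $1\le j\le q/2$,
$$\sum_\tau W_j(\tau)\le(qm+2)2^{-m},\qquad \max_\tau W_j(\tau)\ge q^{-q}2^{-m-3}.\tag{1}$$
Indeed, the first passage avoids the hub with probability at most $2^{1-m}$, and survives a visit to it with probability at most $qm2^{-m}$. For the lower bound, let the first passage be port–hub–port, which has probability at least $2^{-m-3}$. Let each later passage follow its two corridors, which has probability at least $q^{-2}$.

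**Weights.** The *state* $\xi$ of a cell is either *vacant*, or consists of $2j\ge2$ used ports, a pairing of them, and a value of $\tau$. Let $u(\xi)$ count the unused ports, so $u=q$ for a vacant cell. Put
$$\beta=\frac{m\log2}{q},\qquad J=K\beta,\qquad z^{L/2}=\zeta e^\beta,\qquad \zeta\in[1/m,m].$$
A vacant cell has weight 1. An occupied cell has weight
$$w(\xi)=W_j(\tau)z^{\tau+jL}=2^mW_j(\tau)\,z^\tau\zeta^{2j}e^{-\beta u(\xi)}.$$
For large $m$ we have $1<z^\tau\le2$. With $M=m^{q+2}$, (1) gives
$$\sum_{\xi\text{ occupied}}w(\xi)e^{\beta u(\xi)}\le M,\qquad \max_\tau w(\xi)\ge M^{-1}e^{-\beta u(\xi)},\tag{2}$$
the second bound holding for every choice of ports and pairing. Thus an unused port of an occupied cell costs about $\beta$, and a face exposed to a vacant cell costs about $J$.

**Constants.** We choose a small absolute constant $\eta$, then $\varepsilon$ sufficiently small in terms of $\eta$, then $K\ge12/\varepsilon$, and then $m$ large. In particular,
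$$6\beta+\log(1+M)\le\varepsilon J,\qquad \varepsilon J\ge1.\tag{3}$$
In Sections 3.3 and 3.4, $C$ denotes absolute constants. The constants $C',c',s_0$ may depend on the parameters, but not on $N$ or on the sets considered.

**Configurations.** A *configuration* on $V\subset\mathbb Z^3$ assigns states to the cells of $V$, with neighbours agreeing on which channels are used. Its weight is the product of the cell weights. The pairings join the used channels into strands.

- A *patch* is a configuration with no closed strand.
- A *ring* is a configuration on $\mathbb Z^3$ consisting of exactly one finite closed strand.
- For $\sigma$ on $V$, $U(\sigma)$ counts the unused ports of $V$ that face $V^c$.
- For a cube $Q$, $\varphi(Q)$ is the fraction of its ports that are unused.

The *mass* of an occupied cell is $(\tau+jL)/(3KL)$, and that of a vacant cell is 0. In both cases it lies between $1-u/q$ and $1-u/q+\varepsilon$. Set
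$$v=N/(3KL),\qquad \ell=v^{1/3},\qquad Z_N=z^N\,\mathbb P(T\ge N).$$

A walk of $N$ monomers gives a patch of mass $v$ with one or two end cells. The state of an end cell records the whole route in it. We give it weight $z^n\le C'$, where $n$ counts its monomers, with each used channel shared equally between its two cells. The contribution of any class of walks to $Z_N$ is then at most the total weight of their patches. Other configurations have no end cells unless stated.

## 3. RESULTS AND DISCUSSION

### 3.1 Chain length, end-to-end distance and radius of gyration

**Theorem 1.** *For every $\epsilon\in(0,1/4)$ there are $d,m$ such that $\mathcal D(d,m)$ has vacancy density below $\epsilon$ and, for some $c>0$ and all large $N$,*
$$\mathbb P_N\big((X_N-X_1)\cdot e_1\ge(1-\epsilon)N\big)\ge1-e^{-cN}.$$
*In particular, $R_{ee}$ and $R_g$ are of order $N$.*

**Theorem 2.** *Let $K$ be large, and let $m$ be large in terms of $K$. On $\mathcal G(K,m)$ there are $\lambda,c_1,c_2>0$ such that, for all large $N$,*
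$$\mathbb P_N\big(c_1N^{1/3}\le R_g\le D\le c_2N^{1/3}\big)\ge1-e^{-c_1N^{1/3}},$$
$$e^{-\lambda N-c_2N^{2/3}}\le\mathbb P(T\ge N)\le e^{-\lambda N-c_1N^{2/3}}.$$
*In particular, $\langle R_g^2\rangle$ is of order $N^{2/3}$.*

| Model | $\nu$ | Status |
|---|---|---|
| Uniform SAW [2] | 0.5875970(4) | numerical |
| KGW on $\mathbb Z^3$, from $R_g$ [7] | 0.578 ± 0.008 | numerical |
| KGW on $\mathbb Z^3$, from $R_{ee}$ [7] | 0.631 ± 0.011 | numerical |
| KGW on $\mathcal D(d,m)$ | 1 | Theorem 1 |
| KGW on $\mathcal G(K,m)$ | 1/3 | Theorem 2 |

SAW behaviour also occurs. If every bond of $\mathbb Z^3$ is subdivided once, each path of $2n$ steps from the origin has probability $6^{-1}5^{1-n}$. The surviving chains are then exactly uniform SAWs.

### 3.2 Stretched chains: proof of Theorem 1

Each of the $m$ obstacles in a segment is a unit square with a dead end attached to its left axis site. The walker can cross it directly or go around the square. The crossing probabilities are
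$$\tfrac13\cdot\tfrac12+\tfrac13=\tfrac12\ \text{ rightwards},\qquad \tfrac12\cdot\tfrac13+\tfrac12\cdot\tfrac12=\tfrac5{12}\ \text{ leftwards}.$$
The unoriented lattice thus acts as a diode.

We divide the risks that the walker runs into successive trials.

- On entering a segment, it *passes* if it reaches the other junction. This has conditional probability at most $2^{-m}$ rightwards and $(5/12)^m$ leftwards.
- On first entering a piece, fix a shortest path within the piece to its dead end. The walker passes when it first deviates from that path. This has conditional probability at most $1-\alpha$, where $\alpha=6^{-d^3}$.

Different trials involve disjoint sets of steps, and failing a trial kills the walk. Let $f_+,f_-,h$ count the passed trials of the three kinds, and put
$$\Gamma=mf_+\log2+mf_-\log(12/5)+\alpha h.$$
The quantity $e^\Gamma$, set to zero after a failure, is a supermartingale along the trials. Hence $\Gamma$ ever reaches $y$ with probability at most $e^{-y}$.

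Moving rightwards along the tube forever gives
$$\mathbb P(T\ge N)\ge\tfrac13\,2^{-(m+1)(N/P+1)}.$$
Take $y=(m+2)(N/P)\log2$, and note that $\log_2(12/5)>5/4$. Outside an event of $\mathbb P_N$-probability at most $3\cdot2^{m+1}2^{-N/P}$,
$$f_++\tfrac54f_-\le\Big(1+\frac2m\Big)\frac NP,\qquad h\le\frac{(m+2)N}{\alpha P}.$$

A segment with its junctions and their doors has $P+3m+5$ sites, and a piece has at most $d^3$. Therefore
$$N\le(P+3m+5)(f_++f_-+2)+d^3(h+1).$$
Since $P=dm^2$, this gives $f_++f_-\ge(1-O_d(1/m))N/P-O(1)$. Comparing with the preceding display,
$$f_+\ge(1-O_d(1/m))N/P-O(1).$$

Each rightward crossing contains $P$ steps in direction $e_1$, so the displacement in that direction is at least $2f_+P-N$. Choosing first $d$ and then $m$ large proves the estimate. On this event every $(X_i-X_1)\cdot e_1$ is within $\epsilon N$ of $i-1$, so $R_g\ge(12^{-1/2}-\epsilon)N-O(1)$. ∎

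### 3.3 Bulk and surface energy on the decorated lattice

For a finite set of cells $B$, let $\partial B$ be the set of bonds joining $B$ to $B^c$. The *collar* of $B$ is the set of endpoints of these bonds, and its *rim* is the part of the collar in $B$. We use three standard facts.

- **(G1)** If $B$ and $B^c$ are connected, so is the collar. Indeed, by Timár's lemma [14], whenever such a $\partial B$ is split into two nonempty parts, some unit square contains a bond of each.
- **(G2)** $|\partial B|\ge6|B|^{2/3}$ [15].
- **(G3)** There are at most $C^k$ pairs $(B,S)$ in which $S$ is connected, has $k$ cells, and contains a given cell and the collar of $B$. Consequently at most $C^k$ sets as in (G1) with $|\partial B|=k$ contain a given cell.

**Lemma 1 (completion).** *Let $S$ be finite and connected, with $|S|\ge2$. Let $\sigma$ be a patch on $S^c$ with finitely many occupied cells. Then $\sigma$ extends to a ring that occupies all of $S$ and has weight at least $e^{-\varepsilon J|S|-\beta U(\sigma)}$ on $S$.*

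*Proof.* Each strand of $\sigma$ has two ends, so an even number of used channels enter $S$. Use all channels inside $S$. Then discard one channel from suitable bonds of a spanning tree of $S$, so that every cell has an even number of used ports.

Pair the ports arbitrarily. Every resulting loop meets $S$, and every bond inside $S$ carries a used channel. If there are several loops, two of them therefore share a cell of $S$, and changing the pairing there merges them. Repeat until one loop remains.

The cells of $S$ have at most $6|S|+U(\sigma)$ unused ports. Now apply (2) and (3). ∎

For finite $V$, define
$$Y(V)=\sum_{\sigma\text{ patch on }V}w(\sigma)e^{-\beta U(\sigma)}.$$
Let $\Xi_n$ be the total weight of the rings in a cube $Q_n$ of side $n$ that occupy its whole rim. Let $\mu_n$ be the corresponding probability measure.

The next lemma finds the value of $z$ at which dense matter coexists with empty space. Its continuity argument is in the spirit of Pirogov–Sinai theory [16], and (5) is an entropy inequality of Shearer type [17].

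**Lemma 2.** *There is $\zeta\in[1/m,m]$ such that:*

*(a) $Y(V)\ge e^{-12\varepsilon J|\partial V|}$ for all finite $V$;*

*(b) $Y(V)\le e^{C\varepsilon J|S|}$ if $S$ is finite, connected, disjoint from $V$, and contains every outer neighbour of $V$;*

*(c) the $\mu_n$-mean of $\varphi(Q_n)$ is at most $2\varepsilon$ for $n\ge s_0$.*

*Proof.* Lemma 1 applied to the rim gives $\Xi_n\ge e^{-C'n^2}$. Hence $p=\limsup n^{-3}\log\Xi_n\ge0$.

*Step 1: (a) implies (c).* A *hole* is a finite component $H$ of the vacant cells. Its complement is connected, so its collar $S$ is connected.

Fix the patch $\omega$ outside $H\cup S$. By (2), the rings with hole $H$ that extend $\omega$ weigh at most
$$w(\omega)M^{|S|}e^{-J|\partial H|-\beta U(\omega)}.$$
Instead, put any patch on $V=H\setminus S$ and complete on $S$. The resulting rings weigh at least
$$w(\omega)Y(V)e^{-\varepsilon J|S|-\beta U(\omega)}.$$
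Since $|S|\le2|\partial H|$ and $|\partial V|\le6|S|$, (a) gives $\mu_n(H\text{ is a hole})\le e^{-J|\partial H|/2}$. By (G3),
$$\mu_n(x\text{ is vacant})\le\varepsilon\quad\text{for all }x\in Q_n.\tag{4}$$

By (2) and Jensen's inequality,
$$\beta\,\mathbb E\sum_{x\text{ occupied}}u(\sigma_x)\le n^3\log(1+M)-\log\Xi_n.$$
Together with (3) and (4), this proves (c).

*Step 2: (a) improves itself.* Order the cells of $Q_n$, and let $\mathsf H$ denote Shannon entropy under $\mu_n$. Put
$$h_y=\mathsf H(\sigma_y\mid\sigma_{y'},\,y'<y)+\mathbb E\log w(\sigma_y).$$
These numbers are bounded and sum to $\log\Xi_n$. Since conditioning decreases entropy, for every $W\subset Q_n$,
$$\mathsf H(\sigma_W\mid\sigma_{W^c})+\mathbb E\log w(\sigma_W)\le\sum_{y\in W}h_y\le\mathsf H(\sigma_W)+\mathbb E\log w(\sigma_W).\tag{5}$$

Average over the translates of a fixed $W$ in $Q_n$ that avoid the rim. Let $n\to\infty$ along a subsequence realizing $p$. The middle term tends to $p|W|$.

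Take $W=V$. The restriction $\sigma_V$ is a patch, so Gibbs' variational inequality bounds the right side by $\log Y(V)+\beta\,\mathbb EU(\sigma_V)$. By (c) and $\beta q=6J$, the last term averages to at most $12\varepsilon J|\partial V|+o(1)$. Thus (a) implies
$$Y(V)\ge e^{p|V|-12\varepsilon J|\partial V|}.\tag{6}$$

*Step 3: choice of $\zeta$.* At $\zeta=m$, use every port and pair opposite channels. All strands are straight, and (1) allows each cell a weight of at least 1. So (a) holds.

At $\zeta=1/m$, the occupied states of a cell have total weight $O_K(1/m)$. Summing over connected sets shows that $\Xi_n$ is bounded, so $p=0$.

Property (a) is closed in $\zeta$. Choose the least $\zeta$ in the interval at which it holds. If $p>0$ there, then $\zeta>1/m$, and (6) gives (a) for slightly smaller $\zeta$. This is a contradiction, so $p=0$.

*Step 4: proof of (b).* Take $W=V\cup S$ in (5). The left side is the mean logarithm of the total weight of the configurations on $W$ that complete $\sigma_{W^c}$ to a ring.

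If the ring misses $W$, this logarithm is 0. By (4), that has probability at most $\varepsilon$. Otherwise Lemma 1 bounds the logarithm below by
$$\log Y(V)-\varepsilon J|S|-\beta\sum_{x\in S}u(\sigma_x).$$
We may assume $\log Y(V)\ge\varepsilon J|S|$. Averaging, and using (c) and $p=0$, gives
$$(1-\varepsilon)\big(\log Y(V)-\varepsilon J|S|\big)\le12\varepsilon J|S|.\qquad∎$$

We fix this $\zeta$ from now on, and set $\lambda=\log z>0$.

**Lemma 3 (surface cost).** *Let $B$ be finite, with rim $X$. Let $S$ be a finite connected set containing the collar of $B$, with $S\cap B=X$. Let $n_0(\sigma)$ count the vacant cells of $X$. Then*
$$\sum_\sigma w(\sigma)e^{\beta U(\sigma)-6Jn_0(\sigma)}\le C'e^{C\varepsilon J|S|},$$
*where the sum runs over patches on $B$ with at most two end cells.*

*Proof.* Fix the positions of the end cells, in at most $C|S|^3$ ways. Join them to $X$ by shortest paths in $B$, with union $\Pi$. Then $|\Pi|\le C|B|^{1/3}\le C|S|^{1/2}$ by (G2).

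Put $V=B\setminus(X\cup\Pi)$ and fix $\sigma_V$. The cells of $X\cup\Pi$ have at least $U(\sigma)+U(\sigma_V)$ unused ports. By (2), summing over their states gives at most
$$(1+M)^{|X|}(C')^{|\Pi|}\,w(\sigma_V)e^{-\beta U(\sigma_V)}.$$
Sum over $\sigma_V$ using Lemma 2(b) with $S\cup\Pi$. Finally, $C'|S|^{1/2}\le\varepsilon J|S|+C'$. ∎

**Lemma 4 (filling a cube).** *Let $Q$ be a cube of side $s\ge s_0$. Let $\omega$ be a patch on $Q^c$ with finitely many occupied cells. The rings that extend $\omega$ and have $\varphi(Q)\le5\varepsilon$ weigh at least*
$$w(\omega)e^{-\beta U(\omega)-C\varepsilon Js^2}.$$

*Proof.* Let $X$ be the rim of $Q$, and $V=Q\setminus X$. Lemmas 1 and 2(a) give $\Xi_s\ge e^{-(6+C\varepsilon)Js^2}$. By Lemma 2(c), at least half of this weight has $\varphi(Q)\le4\varepsilon$.

Given the patch $\sigma$ on $V$, the states on $X$ contribute at most $M^{|X|}e^{-6Js^2-\beta U(\sigma)}$ to $\Xi_s$. So the patches with at most $4\varepsilon qs^3$ unused ports contribute at least $e^{-C\varepsilon Js^2}$ to $Y(V)$. Complete each of them, together with $\omega$, on $X$. The result has $\varphi(Q)\le4\varepsilon+6/s\le5\varepsilon$. ∎

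### 3.4 Compact chains: proof of Theorem 2

Surface estimates alone leave room for tentacles of length $N^{2/3}$. We exclude them by cutting them off and returning their mass to the main body, as in density estimates for isoperimetric sets. The next lemma shows that returning mass is cheap.

Call a ring *$s$-dense* if some cube of side at least $s$ has $\varphi\le\eta/8$. Let $\Phi(a,s)$ be the total weight of the $s$-dense rings of mass $a$, counted modulo translation.

**Lemma 5 (adding mass).** *If $s\le\ell/2$ and $\Delta=v-a$ satisfies $2\le\Delta\le3\eta s^3$, then*
$$\Phi(a,s)\le Z_N\exp\big(C\eta^{1/3}J\Delta^{2/3}+C'\log^2N\big).$$

*Proof.* Put $r=\lfloor((\Delta-2)/3\eta)^{1/3}\rfloor\le s$, and suppose first that $r\ge s_0$.

*Choice of a cube.* An $s$-dense ring has a cube of side $r$ with $\varphi\le\eta$. Slide this cube towards infinity. Each unit move changes $\varphi$ by at most $1/r$, so we reach a cube $Q$ with $\eta\le\varphi(Q)\le2\eta$. Translate the ring so that $Q$ is a fixed cube.

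The ring has occupied cells both inside and outside $Q$, since $a\ge v/2>2r^3$. Its restriction $\omega$ to $Q^c$ is therefore a patch.

*Weight of the old interior.* Let $H$ be the union of those components of the vacant cells of $Q$ that meet the rim of $Q$. Put $B=Q\setminus H$. The rim of $B$ is occupied.

Each component of $B$ has connected complement. It also reaches the rim of $Q$, because the ring does. By (G1), the collar of $B$ and the rim of $Q$ together form a connected set.

Let $f$ count the bonds from $H$ to $B$, and $g$ those from $H$ to $Q^c$. The connected set just found has at most $C(r^2+f)$ cells, and
$$U(\sigma_B)=U(\omega)+K(f-g).$$

An axis-parallel line through $Q$ that meets $B$ contributes at least as much to $f$ as to $g$. In each direction, at most $|H|/r\le2\eta r^2$ lines lie wholly in $H$. Hence $g\le f+12\eta r^2$. Also $g\le6r^2$, and a convex combination of these bounds gives
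$$f-g\ge\eta f-18\eta r^2.$$

Apply Lemma 3, and sum over $B$ by (G3). For given $\omega$, the old rings weigh at most
$$C'w(\omega)e^{-\beta U(\omega)}\sum_{f\ge0}e^{-J\eta f+18J\eta r^2+C\varepsilon J(r^2+f)}\le C'w(\omega)e^{-\beta U(\omega)+C\eta Jr^2}.$$

*Replacement.* Refill $Q$ by Lemma 4. The new rings are $r$-dense, and their masses $a'$ satisfy $\eta r^3/2\le a'-a\le3\eta r^3$. There are only polynomially many masses and relevant translations. Therefore
$$\Phi(a,s)\le C'N^Ce^{C\eta Jr^2}\max_{a'}\Phi(a',r).$$

The new deficit $\Delta'=v-a'$ satisfies $0\le\Delta'-2\le\frac67(\Delta-2)$. We repeat the step until $r<s_0$. This takes $O(\log N)$ steps, and the terms $\eta Jr^2$ sum to at most $C\eta^{1/3}J\Delta^{2/3}$.

*Opening the ring.* It remains to treat $2\le\Delta\le C'$. Take an occupied cell $x$ with maximal first coordinate, and translate so that $x+e_1$ is the origin. Cut one passage of $x$, and connect its two ports to two unused ports facing the origin.

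Start at the hub of the origin, enter $x$, follow the ring, and return to the origin. Then continue through fresh cells in direction $e_1$ until $N$ monomers are placed. Since $\Delta\ge2$, the return occurs before the walk ends.

Only boundedly many monomers are added or altered, and the ring can be recovered up to the state of $x$. The invariance of $W_j$ gives $\Phi(a,s)\le C'Z_N$. ∎

**Survival probability.** Apply Lemma 4 with an empty exterior and side $\lfloor((v-2)/(1+\varepsilon))^{1/3}\rfloor$. The resulting rings are $\lfloor\ell/2\rfloor$-dense and have $2\le\Delta\le7\varepsilon v$. Lemma 5 gives
$$Z_N\ge e^{-(6+C\varepsilon^{2/3})J\ell^2}.\tag{7}$$

Let $A$ be the *hull* of a walk, that is, the complement of the infinite component of vacant cells. Both $A$ and $A^c$ are connected, and the rim of $A$ is occupied. By Lemma 3 and (G3), the walks with $|\partial A|=k$ contribute at most
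$$C'e^{-(1-C\varepsilon)Jk}\tag{8}$$
to $Z_N$.

Since $|A|\ge v/(1+\varepsilon)-C'$, (G2) forces $k\ge5\ell^2$. Thus $Z_N\le e^{-4J\ell^2}$ for large $N$. With (7), this proves the second assertion of Theorem 2.

Comparing (7) and (8) also gives $\delta=C\varepsilon^{2/3}$ such that
$$|\partial A|\le(6+\delta)\ell^2\tag{9}$$
outside an event of $\mathbb P_N$-probability at most $e^{-c'\ell^2}$. We assume (9) from now on. By (G2) and the bounds on cell masses,
$$(1-\delta)v\le|A|\le(1+\delta)v,\qquad \sum_{x\in A}u(\sigma_x)\le3\delta qv.$$

**A dense core.** Put $s=\lfloor\eta\ell/1000\rfloor$. Choose $x$ uniformly in $A$, and then a uniform cube $Q$ of side $s$ containing $x$. For any vector $h$, at most $|h|_1|\partial A|$ cells $x\in A$ have $x+h\notin A$. Hence
$$\mathbb E\,\varphi(Q)\le\frac{3\delta v+3s|\partial A|}{|A|}\le\frac\eta{16}.$$
Fix a cube with $\varphi(Q)\le\eta/16$. Let $\Lambda_t$ be the box of radius $t$ about one of its cells, and let $\Gamma_t$ be the rim of $\Lambda_t$.

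**Where to cut.** Put
$$B_t=A\setminus\Lambda_t,\qquad b_t=|B_t|,\qquad k_t=b_{t-1}-b_t=|A\cap\Gamma_t|.$$
Let $G_t$ count the bonds from $B_t$ to $A^c$, and put $g_t=G_{t-1}-G_t$. By (G2),
$$6b_t^{2/3}\le G_t+3k_t.\tag{10}$$

Fix $\kappa>0$, sufficiently small in terms of $\delta$ and $K$. Suppose that the diameter of $A$ in the maximum norm is at least $D_0\ell$, where $D_0$ is a large constant. Every coordinate plane that meets $A$ contains a bond of $\partial A$. So $G_t\ge D_0\ell/4$ for all $t\le10\ell/\kappa$.

We claim that some integer $t\in[\ell,10\ell/\kappa]$ satisfies
$$k_t\le\kappa G_t,\qquad t\sqrt{g_t+1}\le\kappa G_t.\tag{11}$$

If the first inequality fails, (10) gives $k_t\ge\kappa b_t^{2/3}$, and so $b_{t-1}^{1/3}-b_t^{1/3}\ge\kappa/6$. Since $|A|\le2v$, this happens for at most $8\ell/\kappa$ values of $t$.

If the second fails, then $g_t\ge2\rho^2G_t^2$, where $\rho=\kappa^2/(20\ell)$. Since $G_t\le7\ell^2$,
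$$\frac1{G_t}-\frac1{G_{t-1}}\ge\frac{2\rho^2}{1+2\rho^2G_t}\ge\rho^2.$$
This happens for at most $4/(\rho^2D_0\ell)\le\ell$ values of $t$, if $D_0$ is large. The claim follows. Fix such a $t$, and drop it from $B,b,k,G$.

The set $A\cap\Gamma_t$ has at most $g_t+1$ components. Any $n$ cells of $\Gamma_t$ can be connected within $\Gamma_t$ by $Ct\sqrt n$ cells, using a grid of spacing about $t/\sqrt n$ on each face. Also join each end cell lying in $\Lambda_t$ to $\Gamma_t$ by a straight path. We obtain a connected set $S\subset\Lambda_t$ that contains $A\cap\Gamma_t$ and these end cells. By (11),
$$|S|\le C\kappa G.$$

The far part $B$ is small. Put $x=|A\cap\Lambda_t|/v$ and $y=b/v$. Then (G2), (9) and (11) give
$$1+\frac\delta3\ge x^{2/3}+y^{2/3}\ge(x+y)^{2/3}+\frac13\min(x,y)^{2/3}.$$
Since $x+y\ge1-\delta$, we get $\min(x,y)\le\delta$. The dense core gives $x\ge s^3/(2v)>\delta$. Thus $b\le\delta v$.

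**The near part.** Keep the patch on $\Lambda_t\setminus S$ and vacate $\Lambda_t^c$. This is consistent, because $\Gamma_t\setminus S$ is vacant. Complete on $S$ by Lemma 1, losing a factor of at most $e^{7J|S|}$. The resulting ring is $s$-dense, since at most $2s$ cells of $Q$ have changed.

Let its mass be $v-\Delta$. The rim of $B$ has at least $G/6$ occupied cells, and each one other than an end cell has mass at least $1/(3K)$. Hence
$$\frac G{18K}-2|S|-C'\le\Delta\le2(b+|S|)+C'.$$
For $\kappa$ and $\varepsilon$ small, this gives $2\le\Delta\le3\eta s^3$. By (10) and (11), it also gives $\Delta^{2/3}\le CG$.

Lemma 5 therefore applies. For fixed $Q,t,B,S$, the kept patches weigh at most
$$Z_N\exp\big(C(\kappa+\eta^{1/3})JG+C'\log^2N\big).\tag{12}$$
The erased states on $S$ contribute a further factor of at most $C'(1+M)^{|S|}$.

**The far part.** The set $\Lambda_t\cup A^c$ is connected, since $|\Lambda_t|>|A|$. So each component of $B$ has connected complement. Its collar meets $A\cap\Gamma_t$, because $A$ is connected. By (G1), $S$ and the collar of $B$ form a connected set of at most $CG$ cells.

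The patch on $B$ has $U\ge KG$ and $n_0\le3k$. By Lemma 3, the far patches weigh at most
$$C'e^{-(1-C\varepsilon-C\kappa)JG}.\tag{13}$$

By (G3), there are at most $N^CC^G$ choices of $Q,t,B,S$ for each $G$. Multiply (12), (13) and the factor for $S$, and divide by $Z_N$. For $\eta,\varepsilon,\kappa$ small,
$$\mathbb P_N\big(\text{(9) holds and }\operatorname{diam}A\ge D_0\ell\big)\le e^{C'\log^2N}\sum_{G\ge D_0\ell/4}e^{-JG/2}\le e^{-c'\ell}.$$
This proves the upper bound on $D$. The lower bound on $R_g$ is deterministic, and $D\le C'N$ gives the statement about $\langle R_g^2\rangle$. ∎

## 4. CONCLUSIONS

In three dimensions, the growth rule of [7] can produce rods, uniform self-avoiding walks or compact globules, depending only on the periodic lattice. Its exponent is therefore not fixed by the dimension. An arbitrarily dilute set of vacancies makes it equal to 1, and full cubic symmetry does not prevent it from being 1/3.

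Both effects come from conditioning on survival. On $\mathcal D$, trapping is likelier in one direction than in the other. On $\mathcal G$, the first visit to a cell removes a danger for later visits, which acts as an attraction.

The lattices were designed for these purposes: $\mathcal D$ has no inversion symmetry, and $\mathcal G$ has vertices of large degree. The theorems are asymptotic in $N$. They leave open whether the KGW on the perfect cubic lattice has the SAW exponent, but they show that a proof would have to use more than dimension, periodicity and cubic symmetry.
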